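\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\title{Large population limit and configurational transition for Fleming--Viot systems with several annihilating types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\me{\medskip \noindent}
\def\bi{\bigskip \noindent}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\Ob{\overline{\Omega}}

\begin{document}
\maketitle

\begin{abstract}
We consider the particle system with $m$ types introduced by Burdzy, Ho\l yst, Ingerman and March in 1996. Random walks are killed at the boundary of a domain, walks of different types annihilate on contact, and each death is compensated by a birth within the same type. We prove that the empirical measures converge to the unique solution of a free boundary problem with $m$ mass constraints. The number of types, their masses and the dimension are arbitrary, and no regularity of the interfaces is required. The convergence holds for as long as the number of rebirths per particle stays bounded.

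We also prove that the limit undergoes the configurational transition which these authors observed in simulations. In a rectangle with aspect ratio $\rho$, the state made of $m$ parallel strips is exponentially stable if $\rho>\sqrt{(m^2-1)/3}$ and unstable if $\rho<\sqrt{(m^2-1)/3}$. Both results rest on Villemonais' idea of discounting the empirical measure at each rebirth, which we apply to each type separately.
\end{abstract}

\section{Introduction}

Particle systems in which every death is compensated by a birth give probabilistic representations of eigenfunctions of the Laplacian. With a single type of particle, killed at the boundary of a domain, one obtains the ground state. This is the Fleming--Viot particle system, whose large population behaviour is well understood \cite{BHM,GK,V,CCJS}. However, the paper of Burdzy, Ho\l yst, Ingerman and March~\cite{BHIM} in which it first appeared is about a system with several types, which destroy each other on contact and thereby produce higher eigenfunctions. Our purpose is to find the large population limit of that system and to use it to explain the main observation of~\cite{BHIM}.

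\me Let $\Omega\subset\R^d$, $d\geq1$, be a bounded Lipschitz domain. We fix $m\geq 2$ and masses $M_1,\ldots,M_m>0$. For each $N$ we are given a mesh $\eps=\eps_N$ and integers $n_i=n_i(N)\geq2$, with $\eps_N\to0$ and $n_i/N\to M_i$. We set $\Omega_N=\Omega\cap\eps\Z^d$ and work in continuous time.

\begin{description}
\item[Definition.] The system consists of $n_i$ particles of type $i$ in $\Omega_N$, for $i=1,\ldots,m$. A site may carry several particles, but never two types. Each particle jumps to each of its $2d$ neighbours in $\eps\Z^d$ at rate $\eps^{-2}$.
\begin{itemize}
\item[--] A particle which jumps out of $\Omega$ dies.
\item[--] A particle which jumps to a site occupied by another type dies, together with one of the particles of that site. We call this an \textit{annihilation}.
\end{itemize}
A particle of type $i$ which dies is replaced at once by a copy of one of the $n_i-1$ other particles of type $i$, chosen uniformly. We call this a \textit{rebirth}.
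\end{description}

\noindent This is a finite Markov chain, so the explosion at fixed $N$ which can occur for Brownian particles~\cite{LL} is not an issue. We only ask that the system be dense enough for a given walk to meet many others in unit time.

\begin{description}
\item[Hypothesis D.] We have $g(\eps_N)/N\to0$, where $g(\eps)=1$ if $d=1$, $g(\eps)=\log(1/\eps)$ if $d=2$ and $g(\eps)=\eps^{2-d}$ if $d\geq3$.
\end{description}

\me In the simulations of~\cite{BHIM}, the types separate. In a long rectangle and with equal masses, they settle in $m$ parallel strips and their densities draw the $m$-th Dirichlet eigenfunction. In shorter rectangles the strips give way to other patterns. The authors called this the \textit{configurational transition} and related the critical aspect ratio to the $m$-th eigenvalue. Related partition dynamics were studied numerically in~\cite{CBH}.

\me The closest rigorous result is due to Burdzy and Quastel~\cite{BQ}, who obtained the limit for two types in equal numbers with a reflecting boundary. In that case both types are reborn at the same rate, and the difference of the two densities is a normalised solution of the linear heat equation. Two-type annihilation without rebirths also has a limit described by a scalar equation~\cite{DFPV}. This reduction fails in our setting for two reasons. Firstly, with three or more types, no linear combination of the densities is preserved by all annihilations. Secondly, each type has its own rebirth rate, equal to the flux through an unknown interface which may have multiple junctions and change topology. To our knowledge, no limit theorem was available for three or more types, or for two types with the absorbing boundary of~\cite{BHIM}.

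\me In Section~\ref{sec:limit}, we prove that the system converges to the unique solution of a free boundary problem. The starting point is an idea of Villemonais~\cite{V}, introduced to approximate conditioned Markov processes. If the empirical measure of $n$ particles is multiplied by $1-1/n$ at each rebirth, then the rebirths only contribute a martingale, and the fluctuations are small however many rebirths occur. We give each type its own discount factor. The unknown fluxes then disappear from the equations. In exchange, an annihilation removes unequal discounted masses from the two types involved. This imbalance depends only on the current discounted masses, and in a Lipschitz way, which is what makes uniqueness accessible.

\me In Section~\ref{sec:transition}, we prove the configurational transition for the limit. The strips attract all nearby states when the aspect ratio exceeds $\rho_m=\sqrt{(m^2-1)/3}$, and they are unstable when it is smaller. As anticipated in~\cite{BHIM}, this is the ratio below which the eigenfunction with $m$ strips ceases to be the $m$-th one. The same condition decides whether a nodal partition is a spectral minimal partition~\cite{HHT}, but we know of no variational structure for the present dynamics.

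\me Let us state the limits of these results. The convergence holds up to a deterministic time $T^*\in(0,\infty]$, at which the number of rebirths per particle ceases to be bounded. We prove that $T^*=\infty$ near the stable strips, and that in general $T^*$ can be finite only if the densities leave every compact subset of $L^1$. We have not been able to exclude this for all initial data. Also, the transition is proved with $N\to\infty$ first and $t\to\infty$ afterwards. We make no claim about the invariant law at fixed $N$.

\me Both theorems use an $L^1$ stability estimate for the free boundary problem, which is proved independently in Section~\ref{sec:stability}. For segregated densities without mass constraints, the differential inequalities that we use come from Conti, Terracini and Verzini~\cite{CTV}, and uniqueness is due to Wang and Zhang~\cite{WZ}. Flows with $L^2$ constraints, which are gradient flows, were studied by Caffarelli and Lin~\cite{CL}. The new point here is the treatment of the $L^1$ constraints. We describe the removal of mass by measures, as Atar~\cite{A} does for systems with selection.

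\section{Approximation of a free boundary problem with mass constraints}
\label{sec:limit}

We denote by $(P_t)$ the Dirichlet heat semigroup of $\Delta$ in $\Omega$, and by $p_t(x,y)$ its kernel. It acts on finite measures, and it is strongly continuous on $L^1(\Omega)$ and on the space $C_0(\Omega)$ of continuous functions vanishing on $\partial\Omega$. Functions on $\Omega$ are extended by $0$. If $\gamma$ is a measure on $\R_+\times\Omega$ and $I\subset[0,t]$, then $\int_IP_{t-s}\gamma(ds)$ is the measure $f\mapsto\int_{I\times\Omega}P_{t-s}f(y)\,\gamma(ds,dy)$. The state space of the limit is
\[
\cS=\Big\{u\in L^1(\Omega)^m:\ u_i\geq0,\ \textstyle\int u_i=M_i,\ u_iu_j=0\text{ a.e. for }i\neq j\Big\},\qquad \|u\|=\sum_i\|u_i\|_1 .
\]

\me A \textit{solution on $[0,T)$ starting from $u^0\in\cS$} consists of a map $u:[0,T)\to\cS$ and of continuous non-decreasing functions $a_1,\ldots,a_m$ with $a_i(0)=0$, which have the following property. There exist non-negative measures $\beta_{ij}=\beta_{ji}$, $i\neq j$, on $[0,T)\times\Omega$, finite on $[0,t]\times\Omega$ for $t<T$, such that
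\begin{equation}
\label{eq:sol}
v_i(t)=P_tu_i^0-\int_{[0,t]}P_{t-s}\gamma_i(ds)\quad\text{for all }t<T,
\end{equation}
where
\[
v_i=e^{-a_i}u_i\quad\text{and}\quad\gamma_i=e^{-a_i}\sum_{j\neq i}\beta_{ij}.
\]
We write $\bar a=\sum_ia_i$.

\me\textit{Remark 1.} This is a mild form of the problem
\[
\partial_tu_i=\Delta u_i+\dot a_i(t)\,u_i-\sum_{j\neq i}\beta_{ij},\qquad u_iu_j=0,\qquad u_i|_{\partial\Omega}=0,\qquad\int u_i=M_i .
\]
On a smooth interface between types $i$ and $j$, the symmetry of $\beta$ means that $|\nabla u_i|=|\nabla u_j|$.

\me Let us record some consequences of the definition. Comparing masses in~\eqref{eq:sol} at $t=0$ gives $u(0)=u^0$ and $\gamma_i(\{0\}\times\Omega)=0$. For $t_0\leq t$, the semigroup property gives
\begin{equation}
\label{eq:restart}
v_i(t)=P_{t-t_0}v_i(t_0)-\int_{(t_0,t]}P_{t-s}\gamma_i(ds),
\end{equation}
so solutions can be restarted and concatenated. Integrating over $\Omega$, we get
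\[
\int_{(t_0,t]\times\Omega}P_{t-s}\1\,d\gamma_i\leq M_i\big(e^{-a_i(t_0)}-e^{-a_i(t)}\big).
\]
We sum this over finer and finer partitions of a time interval. Since $P_h\1\to1$ in $\Omega$ as $h\to0$, we obtain
\begin{equation}
\label{eq:mass}
\sum_{j\neq i}\beta_{ij}(dt\times\Omega)\leq M_i\,da_i(t).
\end{equation}
In particular $\gamma_i$ charges no set $\{t\}\times\Omega$, and~\eqref{eq:sol} shows that $t\mapsto u(t)$ is continuous in $L^1$.

\me We denote by $\mu^N_i(t)$ the measure which gives mass $1/N$ to each particle of type $i$ at time $t$. Let $A^N_i(t)$ be the number of rebirths of type $i$ up to time $t$, and let $A^N=\sum_iA^N_i$.

\begin{theorem}
\label{th:limit}
Let $u^0\in\cS$.
\begin{enumerate}
\item There exist $T^*=T^*(u^0)\in(0,\infty]$ and a solution $(u,a)$ on $[0,T^*)$ starting from $u^0$, of which every solution starting from $u^0$ is a restriction. If $T^*<\infty$, then $\bar a(t)\to\infty$ and $u(t)$ has no limit point in $L^1$ as $t\uparrow T^*$.
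\item For each $T<T^*$, there exist $\delta,C>0$ with the following property. If $\tilde u^0\in\cS$ and $\|\tilde u^0-u^0\|\leq\delta$, then $T^*(\tilde u^0)>T$ and the corresponding solution satisfies
\begin{equation}
\label{eq:lip}
\|\tilde u(t)-u(t)\|+\sum_i|\tilde a_i(t)-a_i(t)|\leq C\|\tilde u^0-u^0\|\quad\text{for all }t\leq T.
\end{equation}
\item Assume that Hypothesis~D holds and that $\mu^N_i(0)\to u^0_i\,dx$ weakly, in probability, for each $i$. Then, for all $T<T^*$, $f\in C(\Ob)$ and $i$,
\[
\sup_{t\leq T}\left(\Big|\mu^N_i(t)(f)-\int fu_i(t)\Big|+\Big|\frac{A^N_i(t)}{n_i}-a_i(t)\Big|\right)\xrightarrow[N\to\infty]{}0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\noindent\textit{Remark 2.} If $T^*<\infty$, points 1 and 3 imply that $A^N(T^*)/N\to\infty$ in probability. Hence $[0,T^*)$ is exactly the set of times at which the number of rebirths is of order $N$.

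\begin{proof}[Proof of Theorem~\ref{th:limit}]
There are four steps. The first one shows that the discounted empirical measures almost satisfy~\eqref{eq:sol}. The second one shows that two types cannot overlap without causing many rebirths. In the third step we prove that limit points are solutions, and in the last one we conclude by uniqueness. We use Proposition~\ref{pr:stab} and Lemma~\ref{le:point} of Section~\ref{sec:stability}, whose proofs do not depend on this one.

\me Particle systems satisfying the assumptions of point 3 exist for every $u^0\in\cS$. For instance, take $\eps_N=N^{-1/d}$ and put type $i$ on sites whose first coordinate belongs to $\eps(i+m\Z)$. We may therefore work under these assumptions throughout.

Fix $K,T>0$ and let $\tau_N=\inf\{t:A^N(t)\geq KN\}$. We truncate the system as follows. After time $\tau_N$ there are no annihilations and no rebirths, and particles which leave $\Omega$ are removed. In Steps 1 to 3, the notation refers to the truncated system, so that $A^N\leq KN+2$. We set
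\[
W^N_i(t)=\Big(1-\frac1{n_i}\Big)^{A_i^N(t)},\qquad\nu^N_i(t)=W^N_i(t)\,\mu^N_i(t).
\]
There is a constant $w_0>0$, depending on $K$ but not on $N$, such that $w_0\leq W^N_i\leq1$. Let $\beta^N_{ij}=\beta^N_{ji}$ give mass $1/N$ to the time and place of each annihilation between types $i$ and $j$, and let
\[
\gamma^N_i(ds,dy)=W^N_i(s-)\sum_{j\neq i}\beta^N_{ij}(ds,dy).
\]
A rebirth of type $i$ at time $s$ lowers the mass of $\nu^N_i$ by $W^N_i(s-)/N$. Hence this mass is non-increasing, and
\begin{equation}
\label{eq:total}
\nu^N_i(t)(\Omega)+\gamma^N_i([0,t]\times\Omega)\leq n_i/N .
\end{equation}

\bi\textit{Step 1: the discounted martingale.}\\
This step adapts the argument of~\cite{V}, which does not depend on the cause of the deaths. Let $\Delta_\eps$ be the generator of the walk, and let $(P^N_t)$ be the semigroup of the walk killed outside $\Omega$. Fix $i$, $f\in C(\Ob)$ and $r\leq T$, and let $\psi_s=P^N_{r-s}f$, extended by $0$ outside $\Omega_N$. We claim that
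\[
\cM_t=\nu^N_i(t)(\psi_t)-\nu^N_i(0)(\psi_0)+\int_{[0,t]\times\Omega}\psi_s(y)\,\gamma^N_i(ds,dy),\qquad t\leq r,
\]
is a martingale, and that
\begin{equation}
\label{eq:L2}
\E(\cM_r^2)\leq4n_i\|f\|_\infty^2/N^2 .
\end{equation}

We split each transition into the jump of a walk and the rebirths which follow it. Since $(\partial_s+\Delta_\eps)\psi_s=0$ on $\Omega_N$, the jumps of the walks and the time variation of $\psi$ contribute a martingale $\cM'$. Its bracket is
\[
d\langle\cM'\rangle_s=\frac{W^N_i(s)}N\,\nu^N_i(s)(\Gamma\psi_s)\,ds,\qquad\text{where }\Gamma\psi(x)=\eps^{-2}\sum_{x'\sim x}(\psi(x')-\psi(x))^2 .
\]
Suppose now that a particle of type $i$ dies at $y$ at time $s$ and is reborn at $x$. Let $W=W^N_i(s-)$, and let $\Sigma$ be the sum of $\psi_s$ over the $n_i-1$ other particles of type $i$. Then $\nu^N_i(\psi_s)$ changes by
\[
\frac WN\Big[\Big(1-\frac1{n_i}\Big)(\Sigma+\psi_s(x))-\Sigma-\psi_s(y)\Big]
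=-\frac WN\psi_s(y)+\frac WN\Big(1-\frac1{n_i}\Big)\Big(\psi_s(x)-\frac{\Sigma}{n_i-1}\Big).
\]
The first term on the right vanishes if $y\notin\Omega$, and otherwise it is cancelled by the integral against $\gamma^N_i$. The second terms are conditionally centred. They add up to a martingale $\cM''$ with
\[
\E(\cM_r''^{\,2})\leq\frac{\|f\|_\infty^2}{N^2}\sum_{k\geq1}\Big(1-\frac1{n_i}\Big)^{2k}\leq\frac{n_i\|f\|_\infty^2}{N^2}.
\]
Thus $\cM=\cM'+\cM''$. We apply the same decomposition to $\psi^2$, which satisfies $(\partial_s+\Delta_\eps)\psi_s^2=\Gamma\psi_s$. With~\eqref{eq:total}, this gives
\[
\E\int_0^r\nu^N_i(s)(\Gamma\psi_s)\,ds\leq\E\Big(\nu^N_i(r)(f^2)+\int_{[0,r]\times\Omega}\psi^2\,d\gamma^N_i\Big)\leq\frac{n_i}N\|f\|_\infty^2 .
\]
Hence $\E(\cM_r'^{\,2})\leq n_i\|f\|_\infty^2/N^2$, and~\eqref{eq:L2} follows.

\me Since $\Omega$ satisfies an exterior cone condition, a Brownian motion started in $\Ob$ leaves $\Omega$ and $\Ob$ at the same time. By Donsker's theorem, $P^N_tf-P_tf\to0$ uniformly on $\Omega_N$ for each $t>0$ and $f\in C(\Ob)$, and uniformly on $[0,T]\times\Omega_N$ if $f\in C_0(\Omega)$. We deduce that, in probability,
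\begin{align}
\label{eq:err1}
\sup_{t\leq T}\Big|\nu^N_i(t)(f)-\int fP_tu^0_i+\int_{[0,t]\times\Omega}P_{t-s}f\,d\gamma^N_i\Big|&\to0&&\text{for }f\in C_0(\Omega),\\
\label{eq:err2}
\Big(\nu^N_i(t)(f)-\int fP_tu^0_i\Big)^+&\to0&&\text{for }0\leq f\in C(\Ob),\ t\in(0,T].
\end{align}
Indeed, \eqref{eq:err2} follows from~\eqref{eq:L2} with $r=t$. For~\eqref{eq:err1}, apply Doob's inequality for each $r$ in a finite grid of $[0,T]$. If $r$ is the first grid point after $t$, replacing $P^N_{r-s}f$ by $P_{t-s}f$ produces an error which, by~\eqref{eq:total}, is uniformly small when the grid is fine and $N$ is large.

\bi\textit{Step 2: the types do not overlap.}\\
Fix $h\in(0,1]$, partition $\R^d$ into cubes $Q$ of side $\sqrt h$, and set
\[
I^N_h(t)=\sum_{i<j}\sum_Q\min\big(\mu^N_i(t)(Q),\mu^N_j(t)(Q)\big).
\]
We prove that there is a constant $C$, independent of $h$, such that
\begin{equation}
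\label{eq:overlap}
\limsup_{N\to\infty}\ \E\int_0^{\tau_N\wedge T}I^N_h(t)\,dt\leq Ch .
\end{equation}

We condition on the past at time $t$, on the event $\{t<\tau_N\}$, and run the untruncated system on $(t,t+h]$. We attach to each particle $p$ present at time $t$ an independent walk $(S^p_s)_{s\geq0}$ on $\eps\Z^d$. The particle follows this walk until it dies, and the walk continues afterwards.

Fix $i\neq j$ and $Q$. Let $n$ be the smaller of the numbers of particles of types $i$ and $j$ in $Q$, and select $n$ particles of each of these types in $Q$. For selected particles $p,q$ of different types, let
\[
L_{pq}=\eps^{-d}\int_{h/2}^h\1_{S^p_s=S^q_s}\,ds,\qquad L_p=\sum_qL_{pq}.
\]
The transition probabilities of the walk at time $s$ are at most $C\min(1,\eps^ds^{-d/2})$. By the local limit theorem, when $N$ is large they are at least $c\,\eps^dh^{-d/2}$ between points of $Q$, for $s\in[h,2h]$. Here $c$ and $C$ depend only on $d$. With $\ell=h^{1-d/2}$, we obtain
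\[
\E L_{pq}\geq c\ell,\qquad\E(L_{pq}\mid S^p)\leq C\ell,\qquad\E L_{pq}^2\leq C\ell\int_0^h\min(\eps^{-d},s^{-d/2})\,ds\leq C\ell g(\eps),
\]
where the last bound uses the Markov property of $S^p-S^q$. Given $S^p$, the variables $L_{pq}$ are independent. Hence $\E L_p^2\leq C(n^2\ell^2+n\ell g(\eps))$.

Let $V$ be the set of selected particles which die during $(t,t+h]$. Two living particles of different types never share a site, so $L_{pq}>0$ implies that $p\in V$ or $q\in V$. By the Cauchy--Schwarz inequality,
\[
cn^2\ell\leq\E\sum_{p\in V}L_p\leq(\E|V|)^{1/2}\Big(2Cn\big(n^2\ell^2+n\ell g(\eps)\big)\Big)^{1/2}.
\]
Therefore $\E|V|\geq c'n^2/(n+g(\eps)/\ell)\geq c'(n-g(\eps)/\ell)$.

Let $V_t$ be the number of particles present at time $t$ which die during $(t,t+h]$. Summing over the pairs of types and over the finitely many cubes which meet $\Omega$, we get
\[
N\,\E\big(I^N_h(t)\1_{t<\tau_N}\big)\leq C\,\E\big(V_t\1_{t<\tau_N}\big)+C_h\,g(\eps).
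\]
In terms of the truncated system,
\[
V_t\1_{t<\tau_N}\leq A^N(t+h)-A^N(t)+\1_{t<\tau_N\leq t+h}\sum_in_i .
\]
The integral of the right-hand side over $t\geq0$ is at most $h(KN+2+\sum_in_i)$. Hypothesis~D now gives~\eqref{eq:overlap}.

As a consequence, if $k_N\to\infty$ slowly enough, then the random variables
\[
Y_N=\sum_{k=1}^{k_N}2^k\int_0^{\tau_N\wedge T}I^N_{4^{-k}}(t)\,dt
\]
have bounded expectations.

\bi\textit{Step 3: limit points are solutions.}\\
Consider one realisation of the $N$-th system for each $N$ in an infinite set. We say that this deterministic sequence is \textit{admissible} if $Y_N$ is bounded along it and if \eqref{eq:err1} and~\eqref{eq:err2} hold along it, the latter for $t$ rational or equal to $T$. By~\eqref{eq:total}, it is enough to check this for countably many $f$. Steps 1 and 2 therefore have the following consequence: given events whose probabilities do not tend to $0$, one can choose an admissible sequence of realisations inside them.

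Take an admissible sequence. Along a subsequence, $\tau_N\wedge T\to\tau$, and $\beta^N_{ij}$ and $\gamma^N_i$ converge weakly on $[0,T]\times\Ob$. Let $\beta_{ij}$ and $\gamma_i$ be the restrictions of the limits to $[0,T]\times\Omega$. They are carried by $[0,\tau]\times\Omega$, and
\[
w_0\sum_{j\neq i}\beta_{ij}\leq\gamma_i\leq\sum_{j\neq i}\beta_{ij}.
\]
Set $v_i(0)=u^0_i$ and, for $t>0$,
\begin{equation}
\label{eq:pointwise}
v_i(t,x)=P_tu^0_i(x)-\int_{[0,t)\times\Omega}p_{t-s}(x,y)\,\gamma_i(ds,dy).
\end{equation}
By~\eqref{eq:err1}, $\nu^N_i(t)$ converges vaguely in $\Omega$ to the measure $v_i(t,x)dx-\gamma_i(\{t\}\times dx)$, for $t=T$ and for all $t<T$ outside a countable set. This measure is vaguely right-continuous in $t$, so it is non-negative for every $t$. In other words,
\begin{equation}
\label{eq:atom}
\gamma_i(\{t\}\times dx)\leq v_i(t,x)\,dx\quad\text{for all }t\in[0,T].
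\end{equation}
For almost every $t$ and every cube $Q$, we have $\int_Qv_i(t)\leq\liminf_N\mu^N_i(t)(Q)$. By Fatou's lemma, for $i\neq j$ and all $k$,
\[
\int_0^\tau\!\!\int_\Omega\min(v_i,v_j)\leq\liminf_N\int_0^{\tau_N\wedge T}I^N_{4^{-k}}(t)\,dt\leq2^{-k}\sup_NY_N .
\]
Hence $v_iv_j=0$ almost everywhere in $(0,\tau)\times\Omega$.

\me We now exclude instantaneous bursts of annihilations. By Lemma~\ref{le:point}, $v_i(t)v_j(t)=0$ for \emph{every} $t\in(0,\tau]$, and this holds at $t=0$ by assumption. By~\eqref{eq:atom}, applied to $i$ and to $j$,
\[
w_0\,\beta_{ij}(\{t\}\times dx)\leq\min(v_i(t,x),v_j(t,x))\,dx=0\quad\text{for all }t\leq\tau .
\]
Thus $\gamma_i$ charges no set $\{t\}\times\Omega$. It follows that $v_i$ is continuous from $[0,T]$ to $L^1$. By~\eqref{eq:err1}, it also follows that $\nu^N_i(t_N)\to v_i(t)dx$ vaguely whenever $t_N\to t$.

By~\eqref{eq:err2}, no mass escapes to $\partial\Omega$ at positive rational times or at time $T$. The total masses therefore converge at these times, and they converge at time $0$. They are monotone in $t$ and the limit is continuous, so they converge uniformly. Consequently,
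\begin{equation}
\label{eq:unif}
\sup_{t\leq T}\Big|\nu^N_i(t)(f)-\int fv_i(t)\Big|\to0\quad\text{for all }f\in C(\Ob).
\end{equation}

We have $\nu^N_i(t\wedge\tau_N)(\Omega)=W^N_i(t)\,n_i/N$. Define $a_i$ on $[0,\tau]$ by $M_ie^{-a_i(t)}=\int v_i(t)$. Then, uniformly on $[0,T]$,
\begin{equation}
\label{eq:unifA}
W^N_i(t)\to e^{-a_i(t\wedge\tau)}\quad\text{and}\quad A^N_i(t)/n_i\to a_i(t\wedge\tau).
\end{equation}
In particular $a_i$ is finite, continuous and non-decreasing, and $\gamma_i=e^{-a_i}\sum_{j\neq i}\beta_{ij}$. By the definition of $\tau_N$,
\begin{equation}
\label{eq:alt}
\tau=T\quad\text{or}\quad\sum_iM_ia_i(\tau)=K .
\end{equation}
In both cases $\tau>0$, and $u_i=e^{a_i}v_i$ defines a solution on $[0,\tau)$.

\bi\textit{Step 4: conclusion.}\\
By Step 3, a solution exists on some interval. By Proposition~\ref{pr:stab}, two solutions starting from $u^0$ agree where both are defined. This gives the maximal solution $(u,a)$ on $[0,T^*)$. If $T^*<\infty$, apply~\eqref{eq:alt} with $T>T^*$. Since $\tau\leq T^*$ and $K$ is arbitrary, $\bar a(t)\to\infty$ as $t\uparrow T^*$.

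\me Let $T<T^*$, and let $(\tilde u,\tilde a)$ start from $\tilde u^0$. As long as $t\leq T$ and $\sum_i\tilde a_i(t)\leq\bar a(t)+1$, Proposition~\ref{pr:stab} bounds $\|\tilde u(t)-u(t)\|$ and $\sum_iM_i|e^{a_i(t)-\tilde a_i(t)}-1|$ by $2e^{2\bar a(T)+1}\|\tilde u^0-u^0\|$. If $\delta$ is small, this forces $\sum_i|\tilde a_i(t)-a_i(t)|\leq1/2$. By continuity, these bounds hold for all $t\leq T$ such that $t<T^*(\tilde u^0)$. In particular $\tilde a$ stays bounded there, so $T^*(\tilde u^0)>T$. This proves point 2.

Point 2 shows that $T^*$ is lower semicontinuous on the closed set $\cS$. If $T^*<\infty$, then $T^*(u(t))=T^*-t$ tends to $0$, so $u(t)$ has no limit point. This completes point 1.

\me Finally, let $T<T^*$ and choose $K>\sum_iM_ia_i(T)$. Suppose that point 3 fails. Then there exist $\eta>0$ and an admissible sequence along which either $\tau_N\leq T$ or the supremum in point 3 exceeds $\eta$. By uniqueness, the limit constructed in Step 3 is $(u,a)$, and~\eqref{eq:alt} gives $\tau=T$. By~\eqref{eq:unifA} and the choice of $K$, we have $\tau_N>T$ for large $N$. Then \eqref{eq:unif} and~\eqref{eq:unifA} show that the supremum tends to $0$, which is a contradiction.
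\end{proof}

\section{Criterion for the stability of parallel strips}
\label{sec:transition}

In this section, $\Omega$ is a rectangle with aspect ratio $\rho$, and the masses are equal. After rescaling, we may assume that
\[
\Omega=(0,m\pi)\times(0,\pi/b),\qquad b=\rho/m,\qquad M_i=M=4/b .
\]
Points are written $(x,y)$. The Dirichlet eigenfunctions are $\Phi_{jk}=\sin(jx/m)\sin(kby)$, with eigenvalues $\lambda_{jk}=j^2/m^2+k^2b^2$. We set $\Phi=\Phi_{m1}=\sin x\sin(by)$ and $\Lambda=\lambda_{m1}$.

\me The function $\Phi$ has sign $s_i=(-1)^{i-1}$ on the strip $\Omega_i=((i-1)\pi,i\pi)\times(0,\pi/b)$. Let $\varphi_i=|\Phi|\1_{\Omega_i}$, so that $\varphi\in\cS$. For $0<i<m$, let $J_i$ be the measure $\sin(by)\,dy$ on the segment $\Omega\cap\{x=i\pi\}$, and let $J_0=J_m=0$. We have $\varphi_i\in H^1_0(\Omega)$ and
\begin{equation}
\label{eq:phi}
(\Delta+\Lambda)\varphi_i=J_{i-1}+J_i .
\end{equation}
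Hence $u(t)=\varphi$, $a_i(t)=\Lambda t$ is a solution on $[0,\infty)$, with $\beta_{i,i+1}=dt\otimes J_i$ and $\beta_{ij}=0$ for $|i-j|\geq2$.

\begin{theorem}
\label{th:transition}
Let $\rho_m=\sqrt{(m^2-1)/3}$.
\begin{enumerate}
\item If $\rho>\rho_m$, there exist $\delta,c,C>0$ with the following property. If $u^0\in\cS$ and $\|u^0-\varphi\|\leq\delta$, then $T^*(u^0)=\infty$ and, for all $t\geq0$,
\[
\|u(t)-\varphi\|\leq Ce^{-ct}\|u^0-\varphi\|,\qquad|a_i(t)-\Lambda t|\leq C\|u^0-\varphi\| .
\]
\item If $\rho<\rho_m$, there exists $\eta>0$ such that every neighbourhood of $\varphi$ in $\cS$ contains some $u^0$ for which $\|u(t)-\varphi\|>\eta$ at some time $t<T^*(u^0)$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remark 3.} In point 1 the perturbation is only small in $L^1$, so each strip may initially contain islands of all the other types. For such data, Theorem~\ref{th:limit} holds on every bounded time interval, and $\lim_{t\to\infty}\lim_{N\to\infty}\mu^N_i(t)=\varphi_i\,dx$.

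\me The proof is in three parts. In Subsection~\ref{sub:linear} we study a linear operator $L$. In Subsection~\ref{sub:lin} we show that $L$ governs small perturbations of the discounted densities. We conclude by iteration in Subsection~\ref{sub:end}.

\subsection{Spectrum of the linearised problem}
\label{sub:linear}

For $Z\in L^1(\Omega)$, we set
\[
c_i(Z)=\frac{s_i}M\int_{\Omega_i}Z,\qquad BZ=-\sum_{i=1}^{m-1}s_i\big(c_i(Z)-c_{i+1}(Z)\big)J_i,\qquad\Pi Z=Z-\sum_{i=1}^ms_ic_i(Z)\varphi_i .
\]
Thus $\Pi$ is the projection onto $\{c_1=\cdots=c_m=0\}$ along $\cN=\mathrm{span}(\varphi_1,\ldots,\varphi_m)$. By the trace theorem, $B$ is bounded from $L^2$ to $H^{-1}$. The operator $L=\Delta+\Lambda+B$, with domain $\{Z\in H^1_0:LZ\in L^2\}$, is therefore associated with a closed sectorial form on $H^1_0$. It has compact resolvent and generates an analytic semigroup on $L^2(\Omega)$ (see \cite[Chapters VI and IX]{Kato}). Testing against the $\Phi_{jk}$, we see that $Z(t)=e^{(t-t_0)L}Z(t_0)$ satisfies
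\begin{equation}
\label{eq:linear}
Z(t)=e^{\Lambda(t-t_0)}P_{t-t_0}Z(t_0)+\int_{t_0}^te^{\Lambda(t-r)}P_{t-r}BZ(r)\,dr .
\end{equation}
Since $B$ is bounded from $L^1$ to the finite measures, Gronwall's lemma shows that this is the only solution of~\eqref{eq:linear} which is continuous in $L^1$.

\me By~\eqref{eq:phi}, $L$ vanishes on $\cN$. Let $\Psi=\Phi_{12}/\|\Phi_{12}\|_2$ and
\[
\sigma_*=\Lambda-\lambda_{12}=\frac{3(\rho_m^2-\rho^2)}{m^2}.
\]
We have $c_i(\Psi)=0$ and $\langle J_i,\Psi\rangle=\langle\varphi_i,\Psi\rangle=0$. Hence $L\Psi=\sigma_*\Psi$ and
\begin{equation}
\label{eq:mode}
\langle\Pi e^{tL}Z,\Psi\rangle=\langle e^{tL}Z,\Psi\rangle=e^{\sigma_*t}\langle Z,\Psi\rangle .
\end{equation}

\begin{lemma}
\label{le:spectrum}
There exist $\sigma'<\max(\sigma_*,0)$ and $C>0$ such that, for all $Z\in L^2(\Omega)$ and $t\geq0$,
\[
\big\|\Pi e^{tL}Z-e^{\sigma_*t}\langle Z,\Psi\rangle\Psi\big\|_2\leq Ce^{\sigma't}\|Z\|_2 .
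\]
\end{lemma}

\begin{proof}
The space $\Psi^\perp$ is invariant and contains $\cN$. The semigroup induced on the quotient $\Psi^\perp/\cN$ is compact for $t>0$, so its growth bound is the largest real part of an eigenvalue of its generator \cite[Section V.3]{EN}. An eigenvalue $\sigma$ corresponds to a non-zero complex function $z\in H^1_0$ such that
\[
z=\Pi z,\qquad z\perp\Psi,\qquad(\Delta+\Lambda-\sigma)z\in\cN .
\]
It is enough to show that these conditions force $z=0$ when $\mathrm{Re}\,\sigma\geq\max(\sigma_*,0)$.

For $k\geq2$, $\Phi_{jk}$ is orthogonal to $\cN$, and $\Lambda-\lambda_{jk}<\sigma_*$ unless $(j,k)=(1,2)$. Hence $z$ is orthogonal to all these functions, and $z=F(x)\sin(by)$. The function $F$ is of class $C^1$ on $[0,m\pi]$ and vanishes at both ends. On each cell $[(i-1)\pi,i\pi]$, we use the centred variable $\xi\in[-\pi/2,\pi/2]$. There $F$ has mean zero and $F''+(1-\sigma)F$ is a multiple of $\cos\xi$.

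Write $F=F_e+F_o$ on the $i$-th cell, with $F_e$ even and $F_o$ odd, and let $p_i=F_e(\pi/2)$ and $q_i=F_o(\pi/2)$. We show below that $p_i$ and $q_i$ determine $F$ on the cell, and that $F_e'(\pi/2)=\kappa_ep_i$ and $F_o'(\pi/2)=\kappa_oq_i$, where $\kappa_e$ and $\kappa_o$ depend only on $\sigma$. The increment of $\overline FF'$ over the cell is then $2\kappa_e|p_i|^2+2\kappa_o|q_i|^2$. These increments add up to zero, so
\begin{equation}
\label{eq:DtN}
\kappa_e\sum_i|p_i|^2+\kappa_o\sum_i|q_i|^2=0 .
\end{equation}

Assume first that $\sigma\neq0$. Let $\omega^2=1-\sigma$ and $S(\xi)=\sin(\omega\xi)/\omega$, with $S(\xi)=\xi$ if $\omega=0$. Since $\omega$ is not a non-zero integer, $S(\pi/2)$ and $S'(\pi/2)$ are non-zero. The function $F_o$ is a multiple of $S$. Since $F_e$ has mean zero, it is a multiple of $S'(\xi)-S(\pi/2)\cos\xi$. Using $S''+S=\sigma S$, we obtain
\[
\kappa_o=\frac{S'(\pi/2)}{S(\pi/2)},\qquad\kappa_e=\frac{\sigma}{\kappa_o},\qquad
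2|S(\pi/2)|^2\kappa_o=\int_{-\pi/2}^{\pi/2}\big(|S'|^2-|S|^2\big)+\sigma\int_{-\pi/2}^{\pi/2}|S|^2 .
\]
The function $S$ has mean zero and is not a multiple of $\sin\xi$, so the first integral is positive by the Poincar\'e--Wirtinger inequality. Thus $\kappa_o=\alpha+\alpha'\sigma$ and $1/\kappa_e=\alpha'+\alpha/\sigma$ for some $\alpha,\alpha'>0$. Both $\kappa_o$ and $\kappa_e$ have positive real parts, and~\eqref{eq:DtN} gives $F=0$.

Assume now that $\sigma=0$. Then $F_o=q_i\sin\xi$, and $F_e$ is a multiple of $\xi\sin\xi-\cos\xi$. Hence $\kappa_o=0$ and $\kappa_e=4/\pi$. By~\eqref{eq:DtN}, $F=q_i\sin\xi$ on the $i$-th cell. Since $F$ is continuous and vanishes at $x=0$, all the $q_i$ vanish.
\end{proof}

\subsection{Small perturbations follow the linearised problem}
\label{sub:lin}

\begin{lemma}
\label{le:lin}
There exists $C_0>0$ with the following property. Let $T>1$, and let $(u^n,a^n)$ be maximal solutions such that $D_n=\|u^n(0)-\varphi\|$ is positive and tends to $0$. Then there exists $Z_1\in L^2(\Omega)$ with $\|Z_1\|_2\leq C_0$ such that, along a subsequence,
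\begin{equation}
\label{eq:lin}
\frac{u^n_i(t)-\varphi_i}{D_n}\longrightarrow s_i\1_{\Omega_i}\Pi e^{(t-1)L}Z_1\quad\text{in }L^1(\Omega),\text{ uniformly in }t\in[1,T].
\end{equation}
For the particular data
\begin{equation}
\label{eq:data}
u^n_i(0)=\varphi_i\,\big(1+n^{-1}s_i\cos(by)\big),
\end{equation}
which belong to $\cS$, we have in addition $\langle Z_1,\Psi\rangle\neq0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lip}, for large $n$ the solutions exist beyond time $T$, and
\begin{equation}
\label{eq:apriori}
\|u^n(t)-\varphi\|+\sum_i|a^n_i(t)-\Lambda t|\leq CD_n\quad\text{for }t\leq T.
\end{equation}
We write $v^n_i$, $\beta^n_{ij}$ and $\gamma^n_i$ for the objects attached to $u^n$ in~\eqref{eq:sol}.

\me\textit{Step 1: annihilations between non-adjacent types are negligible.}\\
For $\eta\in[0,1]$, let $U^\eta_i$ be the set of $(x,y)\in\R^2$ such that $x$ is at distance more than $\eta$ from $[(i-1)\pi,i\pi]$. Fix $\eta\in(0,1)$. By Lemma~\ref{le:cont}, $v^n_i$ is a non-negative subsolution of the heat equation in the whole plane. Its integral outside $\Omega_i$ is at most $CD_n$. The mean value inequality for subsolutions gives $v^n_i\leq C_\eta D_n$ on $[\eta,T]\times U^\eta_i$.

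On the set $G^n_i(t)=\{v^n_i(t)>0\}\setminus\Omega_i$, all the other densities vanish. Hence $\int_{G^n_i(t)}|\Phi|\leq CD_n$ by~\eqref{eq:apriori}, and the area of $G^n_i(t)$ tends to $0$ uniformly in $t\leq T$. Therefore
\begin{equation}
\label{eq:stray}
\sup_{t\in[\eta,T]}\int_{U^\eta_i}v^n_i(t)=o(D_n).
\end{equation}
Let $\chi=\chi(x)$ be smooth with values in $[0,1]$, equal to $0$ outside $U^\eta_i$ and to $1$ on $U^1_i$. Testing~\eqref{eq:subsol} against $\chi$, we get
\[
\gamma^n_i([\eta,T]\times U^1_i)\leq\int\chi\,v^n_i(\eta)+\int_\eta^T\!\!\int|\chi''|\,v^n_i=o(D_n).
\]
If $|i-j|\geq2$, then $U^1_i\cup U^1_j$ covers $\Omega$. Thus
\begin{equation}
\label{eq:far}
\beta^n_{ij}([\eta,T]\times\Omega)=o(D_n)\quad\text{for }|i-j|\geq2 .
\end{equation}
For the data~\eqref{eq:data}, $v^n_i(0)$ vanishes on $U^0_i$. Extended by $0$ to negative times, $v^n_i$ is still a subsolution in $U^0_i$. In that case \eqref{eq:stray} and~\eqref{eq:far} hold with the time interval $[0,T]$ in place of $[\eta,T]$.

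\me\textit{Step 2: compactness.}\\
We set
\[
Z^n(t)=\frac1{D_n}\Big(e^{\Lambda t}\sum_is_iv^n_i(t)-\Phi\Big),\qquad c^n_i(t)=\frac{e^{\Lambda t-a^n_i(t)}-1}{D_n}.
\]
By~\eqref{eq:apriori}, $\|Z^n(t)\|_1$ and $c^n_i(t)$ are uniformly bounded. We add the equations~\eqref{eq:restart} with signs $s_i$ and use~\eqref{eq:far}. Uniformly in $\eta\leq t_0\leq t\leq T$, we obtain in $L^1$
\begin{multline}
\label{eq:Zn}
Z^n(t)=e^{\Lambda(t-t_0)}P_{t-t_0}Z^n(t_0)\\
-\sum_{i=1}^{m-1}s_i\int_{(t_0,t]}e^{\Lambda(t-r)}\big(c^n_i(r)-c^n_{i+1}(r)\big)P_{t-r}\beta^n_{i,i+1}(dr)+o(1).
\end{multline}
By \eqref{eq:mass} and~\eqref{eq:apriori}, $\beta^n_{ij}((t_0,t]\times\Omega)\leq C(t-t_0)+o(1)$. Hence
\begin{equation}
\label{eq:equi}
\big\|Z^n(t)-e^{\Lambda(t-t_0)}P_{t-t_0}Z^n(t_0)\big\|_1\leq C(t-t_0)+o(1).
\end{equation}
For $h>0$, the operator $P_h$ is compact on $L^1$ and depends continuously on $h$ in operator norm. By~\eqref{eq:equi} and the Arzel\`a--Ascoli theorem, a subsequence of $Z^n$ converges in $L^1$ to some $Z$, uniformly on compact subsets of $(0,T]$.

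\me\textit{Step 3: identification of the limit.}\\
In this step, the estimates are uniform on compact subsets of $(0,T]$. On $\Omega_{i\pm1}$, the sign of $\Phi$ is $-s_i$. Since the densities have disjoint supports, $v^n_i\leq D_n|Z^n|\1_{G^n_i}$ there. The functions $Z^n(t)$ are uniformly integrable by Step 2, and the area of $G^n_i(t)$ tends to $0$. Together with~\eqref{eq:stray}, this shows that $\int_{\Omega\setminus\Omega_i}v^n_i(t)=o(D_n)$ for each $i$. Consequently,
\[
e^{\Lambda t}v^n_i(t)=\varphi_i+D_ns_i\1_{\Omega_i}Z(t)+o(D_n)\quad\text{in }L^1 .
\]
Integrating over $\Omega$ gives $c^n_i(t)\to c_i(Z(t))$. Since $u^n_i=e^{\Lambda t}v^n_i/(1+D_nc^n_i)$, we deduce that
\[
(u^n_i(t)-\varphi_i)/D_n\to s_i\1_{\Omega_i}\Pi Z(t).
\]

By \eqref{eq:apriori} and~\eqref{eq:phi}, $\gamma^n_i=(\Delta-\partial_t)v^n_i$ converges to $e^{-\Lambda t}dt\otimes(J_{i-1}+J_i)$ as a distribution on $(0,T)\times\Omega$. By~\eqref{eq:far} and induction on $i$, the bounded measures $\beta^n_{i,i+1}$ converge vaguely to $dt\otimes J_i$. We test~\eqref{eq:Zn} against functions of $C_0(\Omega)$ and pass to the limit. This shows that $Z$ satisfies~\eqref{eq:linear} for $0<t_0\leq t\leq T$.

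Since $\|P_hJ_i\|_2\leq Ch^{-1/2}$, equation~\eqref{eq:linear} shows that $Z(t)\in L^2$ for $t>0$, and that $\|Z(1)\|_2\leq C\sup_{t\leq1}\|Z(t)\|_1$. By~\eqref{eq:lip} on the interval $[0,1]$, this is at most a constant $C_0$ which depends neither on $T$ nor on the sequence. This proves~\eqref{eq:lin} with $Z_1=Z(1)$.

For the data~\eqref{eq:data}, $Z^n(0)$ is a fixed positive multiple $Z_0$ of $|\sin x|\sin(2by)$, and~\eqref{eq:equi} holds with $t_0=0$. Hence $\langle Z(t),\Psi\rangle\to\langle Z_0,\Psi\rangle>0$ as $t\to0$. By~\eqref{eq:mode}, $\langle Z_1,\Psi\rangle>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:transition}}
\label{sub:end}

Assume first that $\rho>\rho_m$, so that $\sigma_*<0$. By Lemma~\ref{le:spectrum}, we can choose $T>1$ such that $\|\Pi e^{(T-1)L}Z_1\|_1\leq1/4$ whenever $\|Z_1\|_2\leq C_0$. Then there exists $\delta>0$ such that $\|u(0)-\varphi\|\leq\delta$ implies
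\[
T^*>T\quad\text{and}\quad\|u(T)-\varphi\|\leq\tfrac12\|u(0)-\varphi\| .
\]
Indeed, the first property comes from Theorem~\ref{th:limit}, and a sequence of counterexamples to the second would contradict Lemma~\ref{le:lin}. We restart the solution at times $T,2T,\ldots$ and use~\eqref{eq:lip} on each interval. This proves point 1.

\me Assume now that $\rho<\rho_m$, so that $\sigma_*>\max(\sigma',0)$. Let $\zeta(u)=\langle\sum_is_iu_i,\Psi\rangle$. This function is bounded on $\cS$ and vanishes at $\varphi$. For $R>0$, let $\mathcal C_R$ be the set of initial data such that $T^*>1$ and
\[
0<\|u(0)-\varphi\|\leq R\,|\zeta(u(1))| .
\]
By Lemma~\ref{le:spectrum}, there is a constant $C_1$ such that, for $T>1$ and $\|Z_1\|_2\leq C_0$,
\[
\|\Pi e^{(T-1)L}Z_1\|_1\leq C_1\big(e^{\sigma_*T}|\langle Z_1,\Psi\rangle|+e^{\sigma'T}\big).
\]
By the last part of Lemma~\ref{le:lin}, we can choose $R>2C_1$ such that $\mathcal C_R$ contains infinitely many of the data~\eqref{eq:data}. We then choose $T>1$ such that $e^{\sigma_*T}>2$ and $Re^{\sigma'T}\leq e^{\sigma_*T}$.

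We claim that there exists $\eta>0$ with the following property: if $u(0)\in\mathcal C_R$ and $\|u(0)-\varphi\|\leq\eta$, then
\begin{equation}
\label{eq:cone}
T^*>T+1,\qquad u(T)\in\mathcal C_R,\qquad|\zeta(u(T+1))|\geq2|\zeta(u(1))| .
\end{equation}
Otherwise, apply Lemma~\ref{le:lin} on $[1,T+1]$ to a sequence of counterexamples with $D_n\to0$. By~\eqref{eq:mode}, $|\zeta(u^n(1))|/D_n$ converges to $z=|\langle Z_1,\Psi\rangle|$, so $z\geq1/R$. Similarly, $|\zeta(u^n(T+1))|/D_n$ converges to $e^{\sigma_*T}z>2z$, and in particular $u^n(T)\neq\varphi$ for large $n$. Moreover,
\[
\lim_n\frac{\|u^n(T)-\varphi\|}{D_n}\leq C_1\big(e^{\sigma_*T}z+e^{\sigma'T}\big)\leq2C_1e^{\sigma_*T}z<Re^{\sigma_*T}z .
\]
Thus~\eqref{eq:cone} holds for large $n$, which proves the claim.

If a solution starting in $\mathcal C_R$ stayed within distance $\eta$ of $\varphi$ on $[0,T^*)$, we could iterate~\eqref{eq:cone} indefinitely, and $\zeta$ would be unbounded. Since $\mathcal C_R$ contains points arbitrarily close to $\varphi$, this proves point 2.\qed

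\section{Stability in $L^1$ for segregated solutions}
\label{sec:stability}

We return to a general domain and general masses. This section uses only the definition of a solution and the consequences recorded before Theorem~\ref{th:limit}.

\begin{proposition}
\label{pr:stab}
Let $(u,a)$ and $(\tilde u,\tilde a)$ be two solutions on $[0,T)$. Then, for all $t<T$,
\[
\max\Big(\frac12\|u(t)-\tilde u(t)\|,\ \sum_iM_i\big|e^{a_i(t)-\tilde a_i(t)}-1\big|\Big)\leq\|u(0)-\tilde u(0)\|\,\exp\Big(\sum_i\big(a_i(t)+\tilde a_i(t)\big)\Big).
\]
\end{proposition}

\noindent We first show, in two lemmas, that solutions are automatically continuous. We then compare the two solutions locally, after giving them the same rebirth rates.

We write $H=\partial_t-\Delta$ and use two elementary forms of Kato's inequality. Let $f$ be continuous on an open subset of $\R\times\R^d$, and let $\vartheta$ be a Radon measure there.
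\begin{equation}
\label{eq:kato}
\text{If }Hf=\vartheta,\text{ then }H|f|\leq|\vartheta|.\qquad\text{If }Hf\leq\vartheta\text{ and }\vartheta\geq0,\text{ then }Hf^+\leq\vartheta .
\end{equation}
Both follow by mollifying $f$ and approximating $|\cdot|$ and $(\cdot)^+$ by smooth convex functions.

\begin{lemma}
\label{le:point}
Let $u^0\in\cS$, let $\gamma_1,\ldots,\gamma_m$ be finite non-negative measures on $[0,\tau]\times\Omega$, and define $v_i$ on $(0,\tau]\times\Omega$ by~\eqref{eq:pointwise}. Then $v_i$ is upper semicontinuous. If the relations $v_i\geq0$ and $v_iv_j=0$, $i\neq j$, hold almost everywhere, then they hold at every point of $(0,\tau]\times\Omega$.
\end{lemma}

\begin{proof}
The map $(t,x)\mapsto\1_{s<t}\,p_{t-s}(x,y)$ is non-negative and lower semicontinuous. Fatou's lemma gives the first assertion.

Fix $(t,x)$ and let $z_i=v_i(t,x)$. We let $h\downarrow0$ along values for which the assumed relations hold almost everywhere in $\Omega$ at time $t-h$. By monotone convergence,
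\[
P_h\big[v_i(t-h)\big](x)=P_tu^0_i(x)-\int_{[0,t-h)\times\Omega}p_{t-s}(x,y)\,\gamma_i(ds,dy)\longrightarrow z_i .
\]
Hence $z_i\geq0$. The function $v_i$ is upper semicontinuous and bounded above on $[t/2,t]\times\Omega$, so $P_h[(v_i(t-h)-z_i)^+](x)\to0$. Since $P_h\1(x)\to1$, these two limits give
\[
P_h\big[\,|v_i(t-h)-z_i|\,\big](x)\to0 .
\]
Wherever $v_iv_j=0$, we have $\min(z_i,z_j)\leq|v_i-z_i|+|v_j-z_j|$. Applying $P_h$ and letting $h\to0$, we conclude that $\min(z_i,z_j)=0$.
\end{proof}

\begin{lemma}
\label{le:cont}
Let $(u,a)$ be a solution on $[0,T)$. Then each $u_i$, extended by $0$, has a continuous version on $(0,T)\times\R^d$. Moreover,
\begin{equation}
\label{eq:subsol}
Hv_i\leq-\gamma_i\quad\text{in }(0,T)\times\R^d,
\end{equation}
with equality in $(0,T)\times\Omega$.
\end{lemma}

\begin{proof}
We take the version given by~\eqref{eq:pointwise}. By Lemma~\ref{le:point}, $u_i$ is upper semicontinuous, and the relations $0\leq v_i\leq P_tu^0_i$ and $u_iu_j=0$ hold everywhere.

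Fix $0<t_0<t$ and $x\in\Omega$. The function $F(s)=P_{t-s}[v_i(s)](x)$ is continuous and non-increasing on $[t_0,t]$, with $dF(s)=-\int_\Omega p_{t-s}(x,y)\gamma_i(ds,dy)$. Integrating $d(e^{a_i}F)$, we obtain
\begin{multline*}
u_i(t,x)=P_{t-t_0}[u_i(t_0)](x)+\int_{t_0}^tP_{t-s}[u_i(s)](x)\,da_i(s)\\
-\sum_{j\neq i}\int_{(t_0,t)\times\Omega}p_{t-s}(x,y)\,\beta_{ij}(ds,dy),
\end{multline*}
where all terms are finite. The first two terms are continuous in $(t,x)$ for $t>t_0$, by dominated convergence, because $da_i$ has no atoms.

Consider $\hat u_i=u_i-\sum_{j\neq i}u_j$. In this combination the terms containing $\beta_{ij}$ cancel, and those containing $\beta_{jk}$ with $j,k\neq i$ come with a plus sign. Hence $\hat u_i$ is lower semicontinuous, and so is $u_i=\hat u_i^{\,+}$. Thus $u_i$ is continuous in $(0,T)\times\Omega$. The bound $v_i\leq P_tu^0_i$ gives continuity across $\partial\Omega$.

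By~\eqref{eq:sol}, $Hv_i=-\gamma_i$ in $(0,T)\times\Omega$. For $\eta>0$, the function $(v_i-\eta)^+$ vanishes near $(0,T)\times\partial\Omega$, so~\eqref{eq:kato} gives $H(v_i-\eta)^+\leq0$ in $(0,T)\times\R^d$. Letting $\eta\to0$, we see that $-Hv_i$ is a non-negative measure. Its restriction to $(0,T)\times\Omega$ is $\gamma_i$, which proves~\eqref{eq:subsol}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:stab}]
We discount $\tilde u_i$ by its own factor and multiply it back by the factor of $u_i$. That is, we set
\[
\theta_i=e^{a_i-\tilde a_i},\qquad w_i=\theta_i\tilde u_i=e^{a_i}\tilde v_i,\qquad f=\sum_i|u_i-w_i|,\qquad D(t)=\int f(t).
\]
The function $a_i$ is continuous and monotone, so the product rule applies to $e^{a_i}v_i$ and $e^{a_i}\tilde v_i$. By Lemma~\ref{le:cont}, in $(0,T)\times\Omega$,
\begin{equation}
\label{eq:two}
Hu_i=u_i\,da_i-\sum_{j\neq i}\beta_{ij},\qquad Hw_i=w_i\,da_i-\theta_i\sum_{j\neq i}\tilde\beta_{ij}.
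\end{equation}
The two equations now contain the same measure $da_i$.

\me\textit{Step 1: a local inequality.}\\
We prove that, in the open set $\{f>0\}$,
\begin{equation}
\label{eq:local}
Hf\leq\vartheta,\qquad\text{where }\vartheta=f\,d\bar a+\sum_{i<j}|\theta_i-\theta_j|\,\tilde\beta_{ij}.
\end{equation}
At each point of this set, some $u_i$ or some $w_i$ is positive.

Suppose that $u_i>0$ at the point. By continuity, the functions $u_j$, $j\neq i$, vanish in a neighbourhood of it. Their equations show that $\beta_{ij}=0$ there for all $j\neq i$. In this neighbourhood $f=|u_i-w_i|+\sum_{j\neq i}w_j$. By \eqref{eq:two} and~\eqref{eq:kato},
\[
H|u_i-w_i|\leq|u_i-w_i|\,da_i+\theta_i\sum_{j\neq i}\tilde\beta_{ij},\qquad H\sum_{j\neq i}w_j\leq\sum_{j\neq i}w_j\,da_j-\sum_{j\neq i}\theta_j\tilde\beta_{ij}.
\]
Adding these inequalities gives~\eqref{eq:local}.

Suppose instead that $w_i>0$ at the point. In a neighbourhood of it, $w_j=0$ and $\tilde\beta_{ij}=0$ for $j\neq i$, and $f=|u_i-w_i|+\sum_{j\neq i}u_j$. The same computation applies. This time the terms $\beta_{ij}$ cancel exactly, so $Hf\leq f\,d\bar a$.

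\me\textit{Step 2: conclusion.}\\
Let $\eta>0$. By \eqref{eq:local} and~\eqref{eq:kato}, $H(f-\eta)^+\leq\vartheta$ in $\{f>0\}$. This inequality is trivial in $\{f<\eta\}$, so it holds in $(0,T)\times\R^d$. We integrate it in space and over a time interval $(t_0,t]$. Letting $\eta\to0$ and then $t_0\to0$, we obtain
\[
D(t)\leq D(0)+\vartheta((0,t]\times\Omega).
\]
The mass constraints give $\int u_i=M_i$ and $\int w_i=\theta_iM_i$. Hence
\begin{equation}
\label{eq:theta}
\sum_iM_i|\theta_i(t)-1|\leq D(t).
\end{equation}
Using $|\theta_i-\theta_j|\leq|\theta_i-1|+|\theta_j-1|$, then \eqref{eq:mass} and~\eqref{eq:theta}, we get
\[
\sum_{i<j}|\theta_i-\theta_j|\,\tilde\beta_{ij}(dt\times\Omega)\leq\sum_i|\theta_i-1|\,M_i\,d\tilde a_i\leq D\sum_id\tilde a_i .
\]
Therefore $D(t)\leq D(0)+\int_0^tD\,\sum_id(a_i+\tilde a_i)$. Gronwall's lemma yields
\[
D(t)\leq\|u(0)-\tilde u(0)\|\exp\Big(\sum_i\big(a_i(t)+\tilde a_i(t)\big)\Big).
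\]
Finally, $\|u-\tilde u\|\leq D+\sum_iM_i|\theta_i-1|\leq2D$. Together with~\eqref{eq:theta}, this proves the proposition.
\end{proof}

\end{document}
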